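\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Graphs with exact edge and triangle counts]{The entropy of a network with exact edge and triangle counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the graphs on $n$ vertices with exactly $m$ edges and exactly $T$ triangles. We obtain a variational formula for the logarithm of this number with error $O(n\ln n)$, uniformly on compact subsets of the interior of the phase space. The error is optimal up to the factor $\ln n$. Away from the Erd\H{o}s--R\'enyi curve the formula reduces to the Radin--Sadun characterization of the entropy density. Just below that curve it contains a correction whose order reaches $n^{3/2}$. A main step is to show that the entropy density is locally Lipschitz at every interior point off the curve.
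\end{abstract}

\maketitle

\section{Introduction}

In the microcanonical edge-triangle model one prescribes the numbers of edges and triangles of a large graph, in analogy with particle number and energy, and gives equal weight to all graphs that comply. The entropy is the logarithm of the number of these graphs. Radin and Sadun \cite[Theorem 3.1]{RS1} used the large deviation principle of \cite{CV} to express its leading term as an optimization over graphons, and later work on the phases of the model, such as \cite{KRRS, RS3}, starts from their formula. That formula describes a double limit: the constraints hold only up to a tolerance, which is removed after the size has gone to infinity. Here we work at finite size and with no tolerance.

Let $Z^n_{m,T}$ be the number of simple graphs on $n$ labelled vertices with exactly $m$ edges and $T$ triangles, and put
\[
e=m\Big/\binom n2,\qquad t=T\Big/\binom n3,\qquad v=e(1-e).
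\]
The limiting values of $(e,t)$ fill the phase space $R=\{t_{\min}(e)\le t\le e^{3/2}\}$, which is divided in two by the Erd\H{o}s--R\'enyi curve $t=e^3$. The entropy density of \cite{RS1} is
\begin{equation}\label{RS}
s_{e,t}=-\min\{I(g):\ e(g)=e,\ t(g)=t\},
\end{equation}
where $g$ runs over graphons and $I$ is the rate function recalled in Section~2. Our main result, Theorem \ref{main}, is that throughout the interior of $R$
\begin{equation}\label{formula}
\ln Z^n_{m,T}=-\min_{e(g)=e}\Big\{n^2I(g)+\frac{n^3}{12v^3}\Big(t(g)-t-\frac{3ev}{n}\Big)^2\Big\}+O(n\ln n).
\end{equation}
Thus the triangle constraint in \eqref{RS} is replaced by a shifted Gaussian penalty. At a fixed distance from the Erd\H{o}s--R\'enyi curve, and also on and above it, the right side is $n^2s_{e,t}+O(n\ln n)$. When $e^3-t$ is of order $n^{-3/4}$ it exceeds $n^2s_{e,t}$ by an amount of order $n^{3/2}$.

Several earlier results bear on this problem. Dembo and Lubetzky \cite{DL} proved the large deviation principle with the number of edges fixed exactly. Polynomial error terms for tail probabilities and free energies began with Chatterjee and Dembo \cite{ChD}; see also \cite{Yi, El, CoD, Au}. For the triangle free energy the bound of \cite{Au} is of order $n^{3/2}$. Near the Erd\H{o}s--R\'enyi curve, the moderate deviation results of \cite{GGS, NRS, ADG} give the order of the logarithm of the lower tail, and in some ranges its leading constant, with a change of regime at $n^{-3/4}$. Exact triangle counts are treated near the mean of $G(n,p)$ in \cite{SS} and for sparse graphs in \cite{LPY}, and the realization of exact counts is studied in \cite{Sc}.

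To pass from approximate to exact constraints one must know how fast $s_{e,t}$ can vary. The obstacle is the possibility of `singular' optimal graphons, for which the usual derivation of Lagrange multipliers fails. It was left open in \cite{RS3} whether these occur in the interior of $R$ off the Erd\H{o}s--R\'enyi curve. In Section 3 we show that they do not. The counting is done in Sections 4--6.

\section{Graphons}

A graphon is a symmetric measurable function $g:[0,1]^2\to[0,1]$, which we also regard as an operator on $L^2$. Statements about points hold almost everywhere. Write $g_x=g(x,\cdot)$ for the rows, $d=g\one$ for the degree, and $h(x,y)=\ip{g_x}{g_y}$. Then $e(g)=\iint g$ and $t(g)=\iint gh$. We use the entropy $S=-I$, where
\[
S(g)=\iint H(g),\qquad H(u)=-\tfrac12[u\ln u+(1-u)\ln(1-u)].
\]
Note that $H\ge0$ and $H''\le-2$. The space of reduced graphons is compact in the cut metric, $e(g)$ and $t(g)$ are continuous, and $S$ is upper semicontinuous \cite{Lov, CV}. So the extremum in \eqref{RS} is attained, by graphons we call \emph{optimal}, and $s$ is upper semicontinuous. We have $t_{\min}(e)=0$ for $e\le1/2$. By Razborov's theorem \cite{Ra}, a complete multipartite graphon whose parts are all equal, except possibly for one smaller part, has $t=t_{\min}(e)$.

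Throughout, $K$ is a compact subset of the interior of $R$. By enlarging it we may assume that it contains the segment from each of its points $(e,t)$ to $(e,e^3)$. Positive constants $c,C$ and implied constants may depend on $K$, and $n$ is large in terms of $K$. Points within $o(1)$ of $K$ are covered by enlarging $K$ once more.

\emph{Mixing} $g$ with $g'$ means forming $(1-\eta)g+\eta g'$, which has entropy at least $(1-\eta)S(g)+\eta S(g')$. Mixing with $0$ or $1$ corrects an error $\eta$ in the edge density, while moving $t$ by $O(\eta)$ and losing $O(\eta)$ entropy. Mixing with the constant $e(g)$ moves $t$ continuously to $e^3$ without loss of entropy. Hence $s\ge c$ on $K$, and
\begin{equation}\label{mono}
s_{e,t}\text{ is nondecreasing in $t$ for }t\le e^3\text{ and nonincreasing for }t\ge e^3.
\end{equation}
If $g\in\{0,1\}$ on a set of positive measure, mixing with $e(g)$ gains entropy of order $\eta\ln(1/\eta)$.

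If $e(g)=e$ and $X=g-e$, then
\[
t(g)=e^3+3e\|X\one\|_2^2+\tr X^3,\qquad \|X\|_2^2\le H(e)-S(g)\le C\|X\|_2^2 .
\]
Let $g$ be optimal with $t=e^3-\sigma^3\le e^3$. Then $\|X\|_2\ge\sigma$. Comparing, for small $\sigma$, with the graphon with two equal parts and values $e\mp\sigma$ (cf.\ \cite{RS1, RS2}) gives
\begin{equation}\label{apriori}
\sigma^2\le H(e)-s_{e,t}\le C\sigma^2,\qquad \|X\|_2\le C\sigma,\qquad \|X\one\|_2^2\le C\sigma^3 .
\end{equation}

\section{Regularity of the entropy density}

\begin{thm}\label{reg}
Let $(e,t),(e,t')\in K$ with $t\le t'$. If $t\ge e^3$, then
\[
0\le s_{e,t}-s_{e,t'}\le C(t'-t).
\]
If $t=e^3-\sigma^3$ and $t'=e^3-\sigma'^3\le e^3$, then
\[
\sigma^2-\sigma'^2\le s_{e,t'}-s_{e,t}\le C(\sigma^2-\sigma'^2).
\]
\end{thm}

We vary both edges and vertices, an idea used in \cite{Ra} and, for the entropy, in \cite{RS3}. Mixing $g$ with $g'$, or adding a small mass $\eta$ of new vertices with row $f:[0,1]\to[0,1]$, moves $(e,t)$ with velocity
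\[
\Big(\iint(g'-g),\ 3\iint h\,(g'-g)\Big)\quad\text{or}\quad \Big(2\int f-2e,\ 3\ip f{gf}-3t\Big).
\]
Any finite positive combination of these velocities is realized with entropy loss $O(\eta)$. We say that $g$ can be \emph{raised} if $(0,1)$ is such a combination, and \emph{lowered} if $(0,-1)$ is.

Suppose $0<e<1$ and $g$ cannot be lowered. Both signs of $\dot e$ occur, so separation of convex sets gives a number $\lambda$ with $\dot t-3\lambda\dot e\ge0$ for all velocities. Put $\Phi(f)=\ip f{gf}-2\lambda\int f$. Since $\int\Phi(g_x)\,dx=t-2\lambda e$, we obtain
\begin{align}
&h\le\lambda\text{ where }g>0,\qquad h\ge\lambda\text{ where }g<1,\label{E}\\
&\text{almost every row $g_x$ minimizes $\Phi$.}\label{V}
\end{align}
If $g$ cannot be raised, the inequalities are reversed and the rows maximize $\Phi$. In both cases $h=\lambda$ on $F=\{0<g<1\}$. Write $F_x=\{y:(x,y)\in F\}$.

\begin{lem}\label{raise}
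Every graphon with $S(g)>0$ can be raised.
\end{lem}

\begin{proof}
Suppose not. Since $g_x$ maximizes $\Phi$, the kernel $g$ is negative semidefinite on $L^2(F_x)$. Being nonnegative, it vanishes on $F_x\times F_x$. So for $(x,y)\in F$, a set of positive measure, $\min(g_x,g_y)=g_xg_y$ is the indicator of a set $B$ of measure $\lambda$. The identity
\[
\Phi(\min(f,f'))+\Phi(\max(f,f'))-\Phi(f)-\Phi(f')=2\ip{(f-f')_+}{g(f'-f)_+}\ge0
\]
shows that $\one_B$ also maximizes $\Phi$. But $\Phi(\one_B)\le-\lambda^2$ and $\Phi(0)=0$. Hence $\lambda=0$ and $\max\Phi=0$, contradicting $\Phi(\one)=e>0$.
\end{proof}

\begin{lem}\label{lower}
Every optimal graphon with $t_{\min}(e)<t<e^3$ can be lowered.
\end{lem}

\begin{proof}
Suppose not, so that \eqref{E} and \eqref{V} hold. The set $F$ has positive measure, so $\lambda<1$, and $0<t\le\lambda e$ gives $\lambda>0$. The complement of $F$ also has positive measure, since otherwise $t=\lambda e=e\int d^2\ge e^3$. Put $\Gamma=(\lambda-h)_+$, and note that $g=1$ where $\Gamma>0$.

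\emph{Step 1: the second variation.} Let $\phi$ be bounded with $\int\phi=0$. Let $\gamma=\gamma_1-\chi$, where $\gamma_1$ and $\chi$ are bounded symmetric kernels, $g$ is bounded away from $0$ and $1$ on the support of $\gamma_1$, and $\chi\ge0$ is supported in $\{g=1,\ h=\lambda\}$. Assume $2\ip\phi d+\iint\gamma=0$, and put $h_\phi(x,y)=\int g_xg_y\phi$. We claim that
\begin{equation}\label{Q}
Q(\phi,\gamma):=-\ip\phi{\Gamma\phi}+\iint\gamma h_\phi+\int\ip{\gamma_x}{g\gamma_x}\,dx\ \ge0 .
\end{equation}
Consider $g+\epsilon\gamma$ with the vertex measure $(1+\epsilon\phi)dx$. By \eqref{E} and \eqref{V}, $t-3\lambda e$ changes by $3\epsilon^2Q+O(\epsilon^3)$. The edge density changes by $O(\epsilon^2)$. Restore it by adding a constant on a set where $g$ is bounded away from $0$ and $1$; this changes $t-3\lambda e$ by $O(\epsilon^3)$. If $Q<0$, the triangle density is now at most $t-c\epsilon^2$.

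If $\chi\ne0$, the entropy has increased by order $\epsilon\ln(1/\epsilon)$ for $\epsilon>0$, contradicting \eqref{mono}. If $\chi=0$, choose the sign of $\epsilon$ so that the loss of entropy is $O(\epsilon^2)$. Mixing with the constant $e$, with weight a small multiple of $\epsilon^2$, then gains order $\epsilon^2\ln(1/|\epsilon|)$ and again contradicts \eqref{mono}. This proves \eqref{Q}.

\emph{Step 2: the rows.} Call $V$ \emph{independent} if $g=0$ on $V\times V$, and call $x$ \emph{heavy} if $\|g_x\|_2^2>\lambda$. By \eqref{E} and the separability of $L^2$, countably many independent sets cover the heavy points. By \eqref{V}, $g$ is positive semidefinite on $L^2(F_y)$, so it vanishes on $(V\cap F_y)\times F_y$ for each such set $V$. Thus if $(x,y)\in F$ and $x$ is heavy, then $g_x=0$ on $F_y$, and
\[
\lambda=h(x,y)\le|\{g_y=1\}|<\|g_y\|_2^2,
\]
so $y$ is heavy too. If $(x,y)\in F$ and neither point is heavy, Cauchy--Schwarz gives $g_x=g_y$. Hence a point $x$ that is not heavy and has $|F_x|>0$ lies in a \emph{block}: a set $D=F_x$ of points sharing a single row, with $g$ equal to a constant $p\in(0,1)$ on $D\times D$. Moreover
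\begin{equation}\label{ones}
|\{g_y=1\}|\ge\lambda\qquad\text{for all $y$ outside the blocks.}
\end{equation}
This was just shown when $|F_y|>0$. When $|F_y|=0$, either $g_y=1$, or it follows from \eqref{E} at a pair $(y,z)$ with $g(y,z)=0$.

\emph{Step 3: there are no blocks.} Let $D$ be a block of measure $a$ and let $x\in D$. If $g(x,z)=0$, then $g_z=0$ on $D$, so $h(x,z)<\|g_x\|_2^2=\lambda$, contrary to \eqref{E}. So $g_x=1$ off $D$, and $\lambda=1-a+ap^2$.

Make the variation of Step 1 with arbitrary $\phi$ and with $\gamma$ constant on $D\times D$ and zero elsewhere, restoring the edge density on $D\times D$ as well. Then $t$ changes by $O(\epsilon^2)$. Now halve $D$, subtract $\zeta$ within the halves and add $\zeta$ between them. This lowers $t$ by order $\zeta^3$ at an entropy cost $O(\zeta^2)$, so any increase in $t$ can be undone at cost $O(|\epsilon|^{4/3})$. By \eqref{mono} the first variation of $S$ must therefore vanish. This says that
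\[
\int\ell(g(y,z))\,dz\ \text{ is independent of }y,\qquad \ell(u)=H(u)+H'(p)(1-u).
\]
For $y\in D$ the integral is $a\ell(p)$. Since $\ell(1)=0$ and $\ell$ has its strict maximum at $p$, every $y$ has $|\{g_y<1\}|\ge a>1-\lambda$. By \eqref{ones}, every point lies in a block, of measure at least $a$. As $D$ was arbitrary, all blocks have the same $a$, and hence the same $p$.

Since $g$ is not constant there are two blocks $D,D'$. For $\phi=\one_D-\one_{D'}$ and $\gamma=\xi(\one_{D\times D}-\one_{D'\times D'})$ we find
\[
Q=2a^3\big[(1-p)^2-(1-p^2)\xi+p\xi^2\big].
\]
The bracket has discriminant $(1-p)^4>0$, contradicting \eqref{Q}.

\emph{Step 4: common neighborhoods.} We now know that $g=0$ on $F_x\times F_x$ and that \eqref{ones} holds for all $y$. If $y$ is not heavy, then $g_y=\one_N$ with $|N|=\lambda$, and \eqref{E} gives $g=1$ on $N\times N^c$. So $\|g_{y'}-g_y\|_2^2\ge1-\lambda$ whenever $g(y,y')>0$. It follows that all of $[0,1]$ can be partitioned into countably many independent sets, which we may take to have arbitrarily small measure.

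We claim that there is a set $B$, of measure $\lambda$, such that
\begin{equation}\label{B}
g_xg_y=\one_B\qquad\text{whenever }g(x,y)>0\text{ and }h(x,y)=\lambda .
\end{equation}
Given $\phi$, choose $\gamma_\phi$ supported in $F$ so that $(\phi,\gamma_\phi)$ is as in Step 1. If $\gamma_1$ has integral zero, then $Q(\phi,\gamma_\phi+\xi\gamma_1)$ is affine in $\xi\in\mathbb R$, because the last term of \eqref{Q} vanishes. So $\iint\gamma_1h_\phi=0$. Thus $h_\phi$ is constant on $F$ for every $\phi$, as is $h$, and $g_xg_y$ is the same function for almost all $(x,y)\in F$. It vanishes on $F_x\cup F_y$, so it is an indicator $\one_B$, and $F\subset A\times A$ for $A=B^c$.

Next let $\chi$ be supported between two sets $V,V'$ of our partition, so small that a positive measure of $F$ avoids $V\cup V'$. Choose $\gamma_\phi$ and $\gamma_1$ supported in that part of $F$, with $\iint\gamma_1=\iint\chi$. Then $Q(\phi,\gamma_\phi+\xi(\gamma_1-\chi))$ is affine in $\xi\ge0$, with slope $-\iint\chi\,(h_\phi-\int_B\phi)$. The slope is nonnegative for both $\phi$ and $-\phi$, so it vanishes. This proves \eqref{B}.

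\emph{Step 5: $g$ lies on the boundary of $R$.} The inequality $Q(\phi,\gamma_\phi)\ge0$ reads
\begin{equation}\label{Q2}
\ip\phi{\Gamma\phi}+2\ip\phi d\int_B\phi\le0 .
\end{equation}
Both $\Gamma$ and $d$ are continuous functions of the rows. Discard the null set of points of $A$ (or $B$) whose rows are outside the support of the distribution of rows on $A$ (or $B$). Then \eqref{Q2} extends by approximation to finite combinations of point masses with total mass zero. By \eqref{ones}, $\Gamma(y,y)=0$.

Taking $\phi=\delta_x-2\delta_y+\delta_z$ shows that $\Gamma=0$ is an equivalence relation on $A$, and also on $B$. Between distinct classes $g=1$. The two ends of a pair in $F$ are equivalent and have no common neighbors in $A$, so $A$ is a single class. By \eqref{B}, $A$ contains no triangles, and each point of $A$ with neighbors in $A$ is completely joined to $B$. By \eqref{ones}, so are the other points of $A$. Now \eqref{B} shows that the classes of $B$ are independent.

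Put $a=|A|=1-\lambda$ and $\mu=\iint_{A\times A}g>0$. Let $x\in A$, and let $y$ lie in a class of $B$ of measure $\beta$. Direct computation gives
\[
\Gamma(x,y)+d(x)-d(y)=2\beta-a,\qquad \Phi(g_y)-\Phi(g_x)=\mu-2\beta(a-\beta).
\]
The first quantity is nonnegative by \eqref{Q2} with $\phi=\delta_y-\delta_x$, and the second vanishes by \eqref{V}. So all classes of $B$ have the same measure $\beta\in[a/2,a)$. Replacing $g$ on $A\times A$ by the complete bipartite graphon with parts $\beta$ and $a-\beta$ changes neither $e$ nor $t$. Razborov's theorem now gives $t=t_{\min}(e)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
If $g$ can be raised (or lowered), then $t$ can be increased (or decreased) by any sufficiently small $\eta$, at fixed $e$, with entropy loss at most $L\eta$. One constant $L$ works on a cut neighborhood of $g$, because the finitely many velocities involved are cut continuous and errors in $e$ can be corrected by mixing. The set $\{S\ge c\}$ is compact, so Lemma \ref{raise} gives a uniform $L$ for raising.

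By Lemma \ref{lower} and \eqref{mono}, $s$ is lower semicontinuous at interior points with $t<e^3$: first lower $t$ slightly, then correct $e$. So $s$ is continuous there. For each $\sigma_0>0$ the optimal graphons for $K\cap\{\sigma\ge\sigma_0\}$ therefore form a compact set, and have a uniform $L$ for lowering.

For small $\sigma$ we show that $L=C/\sigma$ works. Let $g=e+X$ be optimal and put $V=\{x:\|X_x\|_2\le\sigma^{1/4}\}$. By \eqref{apriori}, $|V^c|\le C\sigma^{3/2}$. Let $X_0,X_1,X_2$ be the blocks of $X$ on $V\times V$, $V\times V^c$, $V^c\times V^c$. Then
\[
-\sigma^3\ge\tr X^3=\tr\big[X_0(X_0^2+3X_1X_1^*)\big]+\tr\big[X_2(X_2^2+3X_1^*X_1)\big].
\]
The last term is $O(\sigma^{7/2})$, so $X_0$ has an eigenvalue at most $-c\sigma$. By the eigenvalue equation, its unit eigenfunction $\psi$ satisfies $|\psi|\le C\sigma^{-3/4}$. Put $w=\pm c'\sigma^{3/4}(\psi-\int\psi)$, with $c'$ so small that $0\le e+w\le1$, and with the sign that makes $\ip w{X\one}\le0$. By \eqref{apriori}, $\ip w{Xw}\le-c\sigma^{5/2}$.

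Add new vertices with row $e+w$, joined to one another with density $e$. The edge density is unchanged, and
\[
\dot t=3\big(\sigma^3+2e\ip w{X\one}+\ip w{Xw}\big)\le-c\sigma^{5/2},\qquad \dot S\ge-C\|w\|_2^2\ge-C\sigma^{3/2}.
\]
This gives $L=C/\sigma$.

These infinitesimal bounds integrate. Indeed, if $L$ works for lowering on $[t,t']$, then $\{u\in[t,t']:s_{e,u}\ge s_{e,t'}-L(t'-u)\}$ is closed by upper semicontinuity, and its least element must be $t$. The same argument applies to raising. Together with \eqref{apriori} for $\sigma'=0$, this gives the upper bounds.

Finally, compress $X$ onto $[0,\rho]^2$, where $\rho=\sigma'/\sigma$, and extend it by zero. This multiplies $t(g)-e^3$ by $\rho^3$ and $H(e)-S(g)$ by $\rho^2$. So $s_{e,t'}-s_{e,t}\ge(1-\rho^2)\sigma^2$.
\end{proof}

\begin{cor}\label{nonsing}
In the interior of $R$, off the curve $t=e^3$, the function $s$ is locally Lipschitz. Every optimal graphon there has $0<g<1$ almost everywhere and nonconstant $h$, and so is nonsingular in the sense of \cite{RS3}.
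\end{cor}

\begin{proof}
The Lipschitz bound in $e$ follows from that in $t$ by mixing with $0$ or $1$. It rules out a gain of order $\eta\ln(1/\eta)$, so $0<g<1$. If the operator $h=g^2$ had a constant kernel then so would $g$, giving $t=e^3$.
\end{proof}

We will use the following consequence of Theorem \ref{reg} and \eqref{mono}. For $(e,t)\in K$ and $(e,t+\eta)\in R$,
\begin{equation}\label{calm}
s_{e,t+\eta}-s_{e,t}\le\begin{cases}C|\eta|&\text{if }t\ge e^3,\\ C|\eta|/\sigma&\text{if }t=e^3-\sigma^3<e^3.\end{cases}
\end{equation}

\section{Revealing a graph one edge at a time}

We next split a random graph into a drift and a martingale. This is a discrete relative of the stochastic control method used in \cite{El}; martingales driven by codegrees also appear in \cite{GGS, ADG}.

A \emph{weighted graph} is a symmetric $n\times n$ matrix $B$ with entries in $[0,1]$ and zero diagonal. By $B-e$ we mean that $e$ is subtracted from the off-diagonal entries. We write $|\cdot|$ for the Euclidean (Frobenius) norm, $\|\cdot\|$ for the operator norm and $B_+$ for the strictly upper triangular part. The index $\alpha$ runs over unordered pairs of vertices. Put
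\[
\tau(B)=\tr(B-e)^3+3e|(B-e)\one|^2-3e|B-e|^2 .
\]
With $(n)_3=n(n-1)(n-2)$, a graph $A$ with $m'$ edges and $T'$ triangles satisfies
\begin{equation}\label{tau}
6T'=e^3(n)_3+6e^2(n-2)\Big(m'-e\binom n2\Big)+\tau(A).
\end{equation}

Fix numbers $b,\theta$ and a weighted graph $M$ such that, with $X=M-e$,
\begin{equation}\label{setup}
1\le b\le n^{1/4},\qquad \theta=O(b/n),\qquad |X|=O(n/b),\qquad \sum X_\alpha=O(n).
\end{equation}
Let $A$ be a random graph with any distribution. Order the pairs lexicographically, and let $P_\alpha$ be the conditional mean of $A_\alpha$ given the earlier entries. Define
\[
N=A-P,\qquad \Delta=P-M,\qquad W=A-M,\qquad q_\alpha=M_\alpha(1-M_\alpha),
\]
\[
Y_{ij}=\sum_{k<\min(i,j)}N_{ki}N_{kj}\quad(i\ne j),\qquad \Delta_0=-\theta vY,\qquad \Delta_1=\Delta-\Delta_0,
\]
with $Y_{ii}=0$, and let $\delta^2=\E|\Delta_1|^2$. We write $O_1(x)$ for a random variable whose expected absolute value is $O(x)$.

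The $N_\alpha$ are martingale differences bounded by $1$. We use three consequences.

(M1) For a multilinear polynomial $p$ in the $N_\alpha$, $\E p^2$ is at most the sum of the squares of the coefficients. This follows by induction on the last variable.

(M2) By Azuma's inequality, $\E Y_\alpha^4\le Cn^2$. By the same inequality and a net of the unit sphere, $\|N_+\|\le C\sqrt n$ except with probability $\exp(-n)$. The same holds for $N'_\alpha=(1-2P_\alpha)N_\alpha$. We ignore these exceptional events, since the quantities we estimate are polynomially bounded. As $Y$ is the off-diagonal part of $N_+^*N_+$, we get $\|Y\|\le Cn$, so $\|\Delta_0\|\le Cb$ and $|\Delta_0|\le Cb\sqrt n$.

(M3) A sum of products of $N$ along walks, with bounded deterministic coefficients, is $O_1(n^{5/2})$ for walks of length three, and $O_1(n^3)$ for closed walks of length five. For walks that repeat no pair this follows from (M1). Closed five-walks on three vertices number $O(n^3)$. In the remaining cases, fix the repeated pair, bound its square by $1$, and apply (M1) to what is left, which has $O(n)$ or $O(n^2)$ terms respectively.

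\begin{lem}\label{expand}
Under \eqref{setup},
\begin{equation}\label{cubic}
\begin{split}
\tr(A-e)^3={}&\tr X^3+3\tr(X^2W)+3\tr(N^2\Delta)+3\tr(X\Delta_1^2)+\tr\Delta_1^3\\
&+O_1\big(n^2/b+n^{3/2}\delta/b+\sqrt n\,\delta^2\big).
\end{split}
\end{equation}
For certain bounded deterministic numbers $a_\alpha$,
\begin{equation}\label{Y2}
\sum q_\alpha Y_\alpha^2=\tfrac16v^3n^3+n\sum a_\alpha\Delta_\alpha+O_1(n^3/b^2+n\delta^2).
\end{equation}
For any bounded deterministic numbers $a_\alpha$,
\begin{equation}\label{Y3}
\sum a_\alpha Y_\alpha^3=O_1(bn^3+n^{5/2}\delta).
\end{equation}
\end{lem}

\begin{proof}
Expand $\tr(X+N+\Delta_0+\Delta_1)^3$ and consider the terms not displayed in \eqref{cubic}. By (M1), $\tr(XN^2)$ and $\tr N^3$ are $O_1(n^{3/2})$. By (M3), $\tr(XN\Delta_0)=O_1(bn^{3/2})$ and $\tr(N\Delta_0^2)=O_1(b^2n)$. By (M2), $\tr(X\Delta_0^2)=O(bn^{3/2})$ and $\tr\Delta_0^3=O(b^3n)$. All of these are $O_1(n^2/b)$, because $b^4\le n$. In each remaining term we bound a factor $N$ or $\Delta_0$ in operator norm, and obtain at most $C\sqrt n\,(|X|+|\Delta_0|+|\Delta_1|)\,|\Delta_1|$. Since $|\Delta_0|\le Cn/b$, this proves \eqref{cubic}.

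Next, $N_\alpha^2=q_\alpha+Z_\alpha$, where $Z_\alpha=N'_\alpha+(1-2M_\alpha)\Delta_\alpha-\Delta_\alpha^2$. Put $V_{ij}=\sum_{k<\min(i,j)}N_{ki}^2N_{kj}^2$ for $i\neq j$. By (M1), $\sum q_\alpha(Y_\alpha^2-V_\alpha)=O_1(n^2)$. Expand
\[
\sum q_\alpha V_\alpha=\sum_{k<i<j}q_{ij}(q_{ki}+Z_{ki})(q_{kj}+Z_{kj}).
\]
Since $q_\alpha=v+(1-2e)X_\alpha-X_\alpha^2$, the part without $Z$ is $v^3n^3/6+O(n^3/b^2)$. The part linear in $Z$ is $n\sum a_\alpha\Delta_\alpha+O_1(n^2+n\E|\Delta|^2)$. The quadratic part is at most $n|Z_+^*Z_+|\le C(n^{5/2}+n|\Delta|^2)$ in absolute value. As $\E|\Delta|^2\le C(b^2n+\delta^2)$, we obtain \eqref{Y2}.

For \eqref{Y3}, let $\xi_k=N_{ki}N_{kj}$ for $k<\min(i,j)$, and use
\[
Y_{ij}^3=6\sum_{k<k'<k''}\xi_k\xi_{k'}\xi_{k''}+3Y_{ij}V_{ij}-2\sum_k\xi_k^3 .
\]
The first and last terms contribute $O_1(n^3)$. Let $\bar V$ be the off-diagonal part of $q_+^*q_+$. Then $\sum a_\alpha Y_\alpha\bar V_\alpha=O_1(n^{5/2})$ by (M1). Also $|Y|\le Cn^{3/2}$ and $|V-\bar V|\le Cn\|Z_+\|\le Cn(\sqrt n+|\Delta|)$. Cauchy--Schwarz completes the proof.
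\end{proof}

\section{A variational characterization of the partition function}

For fixed $e$, define
\begin{equation}\label{fn}
f_n(y)=\max_{t':\,(e,t')\in R}\Big\{s_{e,t'}-\frac{n(t'-y)^2}{12v^3}\Big\},\qquad \hat t=t+\frac{3ev}n .
\end{equation}

\begin{thm}\label{main}
Let $K$ be a compact subset of the interior of $R$. There are $C$ and $n_0$ such that, for all integers $n\ge n_0$, $m$, $T$ with $(e,t)\in K$,
\[
\big|\ln Z^n_{m,T}-n^2f_n(\hat t\,)\big|\le Cn\ln n .
\]
That is, \eqref{formula} holds uniformly on $K$.
\end{thm}

The proof is governed by the scale
\[
b(y)=\min\{(e^3-y)^{-1/3},n^{1/4}\}\quad(y\le e^3),\qquad b(y)=1\quad(y>e^3).
\]
By \eqref{calm}, and by \eqref{apriori} when $b(y)=n^{1/4}$, there is a constant $C_1$ with
\begin{equation}\label{calm2}
s_{e,y+\eta}\le s_{e,y}+C_1b(y)|\eta|\qquad\text{whenever }|\eta|\ge b(y)/n .
\end{equation}
So each maximizer $t_*$ in \eqref{fn} has $|t_*-y|\le Cb(y)/n$. By \eqref{mono} it lies between $y$ and $e^3$. The function $f_n$ is locally Lipschitz, with derivative $n(t_*-y)/(6v^3)$ almost everywhere, so
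\begin{equation}\label{flip}
|f_n'(y)|\le Cb(y).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Put $b=b(\hat t\,)$. If $B$ is a weighted graph whose off-diagonal entries have mean $e$, let $\tilde B$ be its checkerboard graphon, with the value $e$ on the diagonal squares. Then $e(\tilde B)=e$ and
\[
n^3(t(\tilde B)-e^3)=\tr(B-e)^3+3e|(B-e)\one|^2 .
\]
Every graph $A$ counted by $Z^n_{m,T}$ has $|A-e|^2=vn(n-1)$, so \eqref{tau} gives $t(\tilde A)=\hat t+O(1/(bn))$.

Let $\KL(p\|p')\ge2(p-p')^2$ be the Bernoulli relative entropy. If $A$ is uniform on a set $\mathcal G$ of these graphs and $M=\E A$, then $\E\Delta=0$, and the chain rule gives
\begin{equation}\label{chain}
\ln|\mathcal G|=\sum\E\,2H(P_\alpha)\le n^2S(\tilde M)-D,\qquad D:=\sum\E\,\KL(P_\alpha\|M_\alpha)\ge\E|\Delta|^2 .
\end{equation}

We first fix the low rank part of the graph, in the spirit of \cite{CoD, NRS}. We may assume $\ln Z^n_{m,T}\ge n^2f_n(\hat t\,)$, and this is at least $n^2(H(e)-C/b^2)$. Apply \eqref{chain} to the set of all the graphs counted, for which $M-e=0$ by symmetry. It shows that at least half of them have $A-e=\Delta+N$ with $|\Delta|\le Cn/b$ and $\|N\|\le C\sqrt n$.

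Fix a small $\epsilon>0$, and keep the eigenvalues of $\Delta$ of modulus at least $\epsilon n/(2b)$. This gives a matrix $U$ of rank $O(\epsilon^{-2})$. Matrices of bounded rank and polynomially bounded norm have $\frac12$-nets, within that class, of size $n^{O(n)}$. Round $U$ to such a net, then record $AU$ to the same accuracy, and record the degree sequence. This divides the graphs into $n^{O_\epsilon(n)}$ classes. Let $\mathcal G$ be the largest. There is a fixed $U$ such that, for all $A,A'\in\mathcal G$,
\begin{equation}\label{cell}
|U|\le Cn/b,\quad \|A-e-U\|\le\epsilon n/b,\quad |(A-A')U|\le1,\quad A\one=A'\one .
\end{equation}
It suffices to prove $\ln|\mathcal G|\le n^2f_n(\hat t\,)+Cn$.

Let $A$ now be uniform on $\mathcal G$, with mean $M$. By \eqref{chain}, $S(\tilde M)\ge H(e)-C/b^2$, so $|X|\le Cn/b$. Fix $C_0\ge\max(12C_1,v^{-3})$ and let $|\theta|\le C_0b/n$. Then \eqref{setup} holds.

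Let $\Lambda_\alpha$ be the logarithmic moment generating function of a centered Bernoulli variable with parameter $M_\alpha$. For every real $u$,
\[
\KL(P_\alpha\|M_\alpha)=u\Delta_\alpha-\Lambda_\alpha(u)+\KL\big(P_\alpha\|M_\alpha+\Lambda_\alpha'(u)\big).
\]
Here $\Lambda_\alpha(u)=q_\alpha u^2/2+a_\alpha u^3+O(u^4)$ with $a_\alpha$ bounded, and $\Lambda_\alpha'(u)=q_\alpha u+O(u^2)$. Take $u=-\theta Y_\alpha$. Then $\Delta_\alpha-\Lambda'_\alpha(u)$ differs from $(\Delta_1)_\alpha$ by $\theta(q_\alpha-v)Y_\alpha+O(\theta^2Y_\alpha^2)$, and the squares of these differences have expected sum $O(n)$. With \eqref{Y2} and \eqref{Y3} this gives
\begin{equation}\label{D1}
D\ge-\theta\,\E\sum Y_\alpha\Delta_\alpha-\frac{\theta^2v^3n^3}{12}+\frac{\delta^2}3-Cn .
\end{equation}

If $i<j$ and $k>i$, $k\ne j$, then the pair $jk$ is later than both $ij$ and $ik$, so $\E\,\Delta_{ij}N_{ik}N_{kj}=0$. Hence $\E\tr(N^2\Delta)=2\E\sum Y_\alpha\Delta_\alpha$. Next, \eqref{cell} gives $\|X-U\|\le\epsilon n/b$, $\|W\|\le2\epsilon n/b$ and $|WU|\le1$. Since $\Delta_1=W-N-\Delta_0$,
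\[
|3\tr(X\Delta_1^2)+\tr\Delta_1^3|\le(5\epsilon n/b+C\sqrt n)|\Delta_1|^2+Cn^{3/2}|\Delta_1|/b .
\]
Put $\eta=t(\tilde M)-\hat t$. Because $A\one=M\one$, we have $\tr X^3-\tr(A-e)^3=n^3\eta+O(n^2/b)$. Take expectations in \eqref{cubic}, use $\E W=0$, and substitute in \eqref{D1}. If $\epsilon$ is small in terms of $C_0$, the errors involving $\delta$ are absorbed by $\delta^2/3+Cn$, leaving
\[
D\ge\frac{\theta\eta n^3}6-\frac{\theta^2v^3n^3}{12}-Cn .
\]
If $|\eta|\le C_0v^3b/n$, take $\theta=\eta/v^3$. Then $D\ge n^3\eta^2/(12v^3)-Cn$, and \eqref{chain} gives the required bound. Otherwise take $\theta=\operatorname{sgn}(\eta)C_0b/n$. Then $D\ge C_1bn^2|\eta|-Cn$, and \eqref{chain} and \eqref{calm2} give $\ln|\mathcal G|\le n^2s_{e,\hat t}+Cn\le n^2f_n(\hat t\,)+Cn$.
\end{proof}

\section{Constructing graphs with exact counts}

We now prove the lower bound. In the first two lemmas $(e,t)$ is any point of $K$ and $b=b(\hat t\,)$. Let $t_*$ be a maximizer for $f_n(\hat t\,)$, and let $g$ be optimal at $(e,t_*)$. By \eqref{apriori}, or trivially if $b=1$,
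\[
\|g-e\|_2\le C/b,\qquad \|(g-e)\one\|_2^2\le C/b^3,\qquad |t_*-e^3|\le C/b^3 .
\]
We begin by discretizing $g$, using iterated rounding in the manner of \cite{BF}.

\begin{lem}\label{round}
There is a weighted graph $M$ such that $X=M-e$ satisfies $\sum X_\alpha=O(n)$, $|X|\le Cn/b$ and $|X\one|^2\le Cn^3/b^3$, and
\[
\sum2H(M_\alpha)\ge n^2S(g)-Cn,\qquad -Cn^2\le\tau(M)-n^3(t_*-e^3)\le\frac{Cn^2\ln n}b .
\]
\end{lem}

\begin{proof}
By approximation we may treat $g$ as a step function. Let $M_{ij}=g(x_i,x_j)$, where the steps $x_i$ are independent with laws $\rho_i$, initially given by Lebesgue measure. We track the expectations of three sums over pairs, $\sum X_\alpha$, $\sum X_\alpha^2$ and $\sum H(M_\alpha)$, and of two sums over distinct triples, $\sum X_{ij}X_{ik}$ and $\tau(M)$. Initially these have the required values.

Suppose that $r\ge7$ of the laws are not point masses, and let $J$ consist of seven of their indices. In each of the five sums, the terms with at most one index in $J$ form an affine function of $(\rho_i)_{i\in J}$. So does $w_J=\sum_{i\in J,\,k\notin J}\E|X_{ik}|$. Move to an extreme point of the level set of these six functions in the product of seven simplices. At least one more law becomes a point mass. The sums over pairs change by $O(1)$ and those over triples by $O(n)$, so the total changes over all steps are $O(n)$ and $O(n^2)$.

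In particular $\sum\E|X_\alpha|\le Cn^2/b$ at all times, so we can always choose $J$ with $w_J\le Cn^2/(br)$. The term of $\tau$ indexed by $i,j,k$ is $O(|X_{ik}|+|X_{jk}|)$. So a step changes $\E\tau$ by only $O(w_J+1)$, and these changes sum to $O(n^2\ln n/b)$.

When at most six indices $i$ remain, set their rows of $X$ to zero, one at a time. The sums again change by $O(n)$ and $O(n^2)$. The terms removed from $\tau$ are $3e\sum_{j\ne k}X_{ij}X_{ik}\ge-3n$, together with terms containing a factor $X_{jk}$ with $j,k\ne i$. So $\E\tau$ increases by at most $Cn^2/b$.
\end{proof}

\begin{lem}\label{family}
At least $\exp(n^2f_n(\hat t\,)-Cn\ln n)$ graphs $A$ on $n$ vertices have exactly $\lfloor e\binom n2\rfloor$ edges and satisfy
\[
-Cn^2\ln n\le\tau(A)-n^3(t-e^3)\le\frac{Cn^2\ln n}b .
\]
\end{lem}

\begin{proof}
Take $M$ from Lemma \ref{round} and $\theta=(t_*-\hat t\,)/v^3$, so that \eqref{setup} holds. Call a pair $\alpha$ \emph{good} if $|X_\alpha|\le v/2$. Only $O(n^2/b^2)$ pairs are bad. For $k<j$ put
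\[
L_{kj}=\sum_{i<j,\ r_{ki}\ge n/b}\frac{N_{ki}}{r_{ki}},\qquad r_{ki}=n-\max(k,i).
\]
Generate $A$ one pair at a time, with $\Delta_\alpha=0$ on bad pairs and
\[
\Delta_\alpha=-\theta q_\alpha Y_\alpha-L_\alpha
\]
on good pairs. Both terms depend only on earlier pairs. The first adjusts the triangle count, and the second cancels the fluctuations of the degrees. If $|\theta Y_\alpha|$ or $|L_\alpha|$ exceeds $v/8$, we set $\Delta_\alpha=0$ instead. By Azuma's inequality the probability that this ever happens is at most $\exp(-c\sqrt n)$, and we ignore it. By (M1),
\[
\E\sum L_\alpha^2\le\sum_{r_{ki}\ge n/b}\frac1{r_{ki}}\le Cn\ln n,\qquad\text{and so}\qquad\delta^2\le Cn\ln n .
\]

\emph{Linear forms.} Let $a_\alpha$ be deterministic. By (M1), the contributions of $N$ and $Y$ to $\sum a_\alpha W_\alpha$ are $O_1(|a|)$. The contribution of $L$ is $-\sum_{k,i}\bar a_{ki}N_{ki}$, where $\bar a_{ki}$ is zero or an average of $a_{kj}\one_{\rm good}$ over at least $n/b$ values of $j$. For bounded $a$ it follows that $\sum a_\alpha W_\alpha$ and $\sum a_\alpha\Delta_\alpha$ are $O_1(n)$. In particular $A$ has $e\binom n2+O_1(n)$ edges, and $|A-e|^2=vn^2+O_1(n)$.

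For $a=X^2$ we have $|\bar a_{ki}|\le\sqrt n\,|X_k|$, where $X_k$ is the $k$th row. For $a_{kj}=(X\one)_k+(X\one)_j$, Cauchy--Schwarz gives $|\bar a_{ki}|\le|(X\one)_k|+Cn/b$. Hence $\tr(X^2W)$ and $\ip{X\one}{W\one}$ are $O_1(n^2/b)$.

\emph{Degrees.} In $(W\one)_k$, the terms $N_{ki}$ and the terms $-L_{kj}$ with $j>k$ combine to give $\sum_i\beta_{ki}N_{ki}$. Here $\beta_{ki}=1$ if $r_{ki}<n/b$, and otherwise $\beta_{ki}$ is the proportion of $j>\max(k,i)$ for which $kj$ is bad. So $\sum\beta_{ki}^2\le\sum\beta_{ki}\le Cn^2/b$. The other terms of $(W\one)_k$ have second moment $O(b^2)$ by (M1). Thus $\E|W\one|^2\le Cn^2/b$.

\emph{Triangles.} In $\tr(N^2\Delta)=2\sum(N^2)_\alpha\Delta_\alpha$, the contribution of $L$ is $O_1(bn^{3/2})$ by (M3). By (M1), $\sum_{\rm good}q_\alpha Y_\alpha(N^2)_\alpha$ differs from $\sum q_\alpha Y_\alpha^2$ by $O_1(n^3/b^2)$. So \eqref{Y2} gives
\[
3\tr(N^2\Delta)=-\theta v^3n^3+O_1(n^2/b).
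\]
Combining these estimates with \eqref{cubic} and Markov's inequality, we find that with probability at least $3/4$ the number of edges is $e\binom n2+O(n)$, $\|A-e\|\le Cn/b$, and
\[
\tau(A)=\tau(M)-\theta v^3n^3-3evn^2+O(n^2\ln n/b).
\]
Since $\theta v^3+3ev/n=t_*-t$, the value of $\tau(A)$ is in the required range.

\emph{Entropy.} The negative logarithm of the probability of the outcome $A$ differs from $\sum2H(P_\alpha)$ by a martingale of variance $O(n^2)$. On good pairs, Taylor expansion gives
\begin{align*}
2H(P_\alpha)={}&2H(M_\alpha)+2H'(M_\alpha)\Delta_\alpha-\tfrac12\theta^2q_\alpha Y_\alpha^2-\theta Y_\alpha L_\alpha\\
&+a_\alpha\theta^3Y_\alpha^3+O(L_\alpha^2+\theta^4Y_\alpha^4),
\end{align*}
with $a_\alpha$ bounded and deterministic. By (M3), $\theta\sum_{\rm good}Y_\alpha L_\alpha=O_1(n)$. With \eqref{Y2}, \eqref{Y3} and the bound on linear forms,
\[
\sum2H(P_\alpha)=\sum2H(M_\alpha)-\frac{\theta^2v^3n^3}{12}+O_1(n\ln n).
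\]
So with probability at least $1/2$, the graph $A$ has the properties above and is an outcome of probability at most $\exp(-n^2f_n(\hat t\,)+Cn\ln n)$. This gives the required number of graphs.

\emph{Edges.} It remains to add or delete $O(n)$ edges. With $B=A-e$, flipping the pair $ij$ changes $\tau$ by
\[
O\big(1+|(B^2)_{ij}|+|(B\one)_i|+|(B\one)_j|\big).
\]
The average of this over all pairs is $O(1+\|B\|)=O(n/b)$, and the bound on $\|B\|$ survives $O(n)$ flips. Edges and non-edges each make up a positive proportion of the pairs, so every flip can be chosen to change $\tau$ by $O(n/b)$. The resulting map is at most $n^{O(n)}$ to one.
\end{proof}

From now on $(e,t)$ is again determined by $n,m,T$.

\begin{lem}\label{complete}
For each $C_2$ there is $k=O(\ln n)$ with the following property. Let $A'$ be a graph on $n'=n-k$ vertices with $\lfloor e\binom{n'}2\rfloor$ edges and
\[
n^{3/2}\le(n)_3(t-e^3)-\tau(A')\le C_2n^2\ln n .
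\]
Then $A'$ can be extended, by adding $k$ vertices, to a graph with exactly $m$ edges and $T$ triangles.
\end{lem}

\begin{proof}
Choose positive integers $\omega_1,\dots,\omega_{k_1}\le vn/2$, with $k_1=O(\ln n)$, whose subset sums include $0,1,\dots,n$. The new vertices are $z$, then $x_j,x_j'$ for $j\le k_1$, and finally $2k_2$ \emph{free} vertices, where $k_2$ is a large multiple of $\ln n$. By \eqref{tau}, the number of triangles we must add is
\[
\tfrac12ke^3n'^2+O(k^2n)+\tfrac16\big[(n)_3(t-e^3)-\tau(A')\big].
\]
A uniformly random set of $r$ old vertices spans $er^2/2+O(n)$ edges on average.

Put $r_0=\lfloor en'\rfloor$. Join $z$ and all the $x_j'$ to one set of $r_0$ old vertices. Join $x_j$ to $z$, and to a set obtained from that one by exchanging $\omega_j$ elements. After permuting the old vertices in these choices, we may assume that at most $(2k_1+1)(e^3n'^2/2+O(n))$ triangles have been created.

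There remain $2k_2r_0+O(k^2)$ edges, which we place between free and old vertices. If all free vertices have degree $r_0+O(k)$, with neighborhoods spanning at most the average number of edges, the graph has fewer than $T$ triangles. Suppose instead that half of these degrees are raised and half lowered by $\lfloor vn/2\rfloor$, with neighborhoods spanning at least the average number. The average is now larger by at least $ck_2n^2$, so there are more than $T$ triangles.

Pass from the first arrangement to the second by moving one edge at a time. Each move changes the triangle count by at most $n$, so at some stage the count lies in $[T-n,T]$. Replacing the edge $zx_j$ by $zx_j'$ adds exactly $\omega_j$ triangles, so a suitable set of these replacements gives exactly $T$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $n'=n-k$ with $k=O(\ln n)$. Define $t'$ by $n'^3(t'-e^3)=(n)_3(t-e^3)$, and put $y=t'+3ev/n'$. Then $|y-\hat t\,|\le Ck(|t-e^3|+1/n)/n$, and the product of this with $b$ is $O(k/n)$ throughout the interval between $y$ and $\hat t$. So \eqref{flip} gives
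\[
f_{n'}(y)\ge f_n(y)\ge f_n(\hat t\,)-Ck/n .
\]

Let $\kappa$ be a large constant. If $y>e^3+\kappa\ln n/n$, put $y_0=y$, and otherwise put $y_0=\min(y,e^3)$. In either case $f_{n'}(y_0)\ge f_{n'}(y)$. Let
\[
y_1=y_0-\frac{\kappa\ln n}{n\,b(y_0)} .
\]
On $[y_1,y_0]$ we have $b=(1+o(1))b(y_0)$, so $f_{n'}(y_1)\ge f_{n'}(y_0)-C\kappa\ln n/n$.

Apply Lemma \ref{family} on $n'$ vertices, with $y_1$ in the role of $\hat t$. If $\kappa$ is large, its graphs satisfy the hypothesis of Lemma \ref{complete}. The constants $\kappa$ and $C_2$ do not depend on $k$, so we may take for $k$ the value which that lemma supplies. Distinct graphs have distinct extensions, and therefore
\[
\ln Z^n_{m,T}\ge n'^2f_{n'}(y_1)-Cn\ln n\ge n^2f_n(\hat t\,)-Cn\ln n .\qedhere
\]
\end{proof}

\section{Counting near the Erd\H{o}s--R\'enyi curve}

We can now say how accurate \eqref{RS} is at finite $n$.

\begin{cor}\label{size}
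Let $(e,t)\in K$ and let $n$ be large. Put $\Omega=0$ if $t\ge e^3$, and $\Omega=\min(n/\sigma^2,\,n^2\sigma^2)$ if $t=e^3-\sigma^3<e^3$. Then
\[
c\,\Omega-Cn\ln n\le\ln Z^n_{m,T}-n^2s_{e,t}\le C\,\Omega+Cn\ln n .
\]
In particular the difference is $O(n^{3/2})$, and it is of exactly this order when $e^3-t$ is of order $n^{-3/4}$.
\end{cor}

\begin{proof}
Inserting \eqref{calm} in \eqref{fn} bounds $f_n(\hat t\,)-s_{e,t}$ above by $C/n$ if $t\ge e^3$, and by $C/(n\sigma^2)$ otherwise. In the second case \eqref{apriori} also bounds it by $C\sigma^2$.

For the lower bound take $t'=t$ in \eqref{fn} if $t\ge e^3$. Otherwise take $t'=t+\eta$, where $\eta$ is a small multiple of $\min(\sigma^3,1/(n\sigma))$. Theorem \ref{reg} gives $s_{e,t'}-s_{e,t}\ge2\eta/(3\sigma)$, while the penalty is $O(n\eta^2+1/n)$.
\end{proof}

Closer to the curve the optimization can be solved explicitly.

\begin{cor}\label{gauss}
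If $(e,t)\in K$ and $0\le e^3-\hat t\le(6v^3/n)^{3/4}$, then
\[
\ln Z^n_{m,T}=n^2H(e)-\frac{n^3}{12v^3}\Big(e^3-t-\frac{3ev}n\Big)^2+O(n\ln n).
\]
\end{cor}

\begin{proof}
Write $\hat t=e^3-\sigma^3$ and $t'=e^3-\sigma'^3$ with $0\le\sigma'\le\sigma$. Compared with $t'=e^3$, the entropy is smaller by at least $\sigma'^2$, while the penalty is smaller by at most $n\sigma^3\sigma'^3/(6v^3)\le\sigma'^2$. So $t'=e^3$ is a maximizer in \eqref{fn}.
\end{proof}

At the far end of this range the shift $3ev/n$ contributes a term of order $n^{5/4}$, so it cannot be omitted from \eqref{formula}.

\section{Conclusion}

The variational problem of \cite{RS1} determines the number of graphs with exact edge and triangle counts up to a factor $n^{O(n)}$, once its triangle constraint is softened as in \eqref{formula}. The proof identifies the two finite size effects responsible. The Gaussian penalty is the cost of correlating edges with the fluctuations of codegrees. The shift comes from suppressing the fluctuations of the degrees, which costs only $O(n\ln n)$.

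Wherever the optimal graphon is known, the count becomes explicit. For instance, fix $e<1/2$ and a sufficiently small $t=e^3-\sigma^3>0$. The perturbative solution of \cite[Theorem 5.1]{RS1} was shown in \cite{RS3} to be globally optimal there. By Corollaries \ref{nonsing} and \ref{size}, the number of graphs with $\lfloor e\binom n2\rfloor$ edges and $\lfloor t\binom n3\rfloor$ triangles is therefore
\[
\exp\Big(\frac{n^2}2\big[H(e-\sigma)+H(e+\sigma)\big]+O(n\ln n)\Big).
\]

The error in Theorem \ref{main} cannot be improved to $o(n)$. If $T$ is chosen so that $\hat t=e^3+O(n^{-3})$, then $n^2f_n(\hat t\,)=n^2H(e)-o(1)$, whereas there are at most $\exp(n(n-1)H(e))$ graphs with $m$ edges. We have not determined whether the factor $\ln n$ is necessary. Our constants depend on the distance to the boundary of $R$, and we make no claim for constraints that approach the boundary as $n$ grows.

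\begin{thebibliography}{KRRS}

\bibitem[ADG]{ADG} J. Alvarado, G. Dias and S. Griffiths, Moderate deviations of triangle counts in the Erd\H{o}s--R\'enyi random graph $G(n,m)$: the lower tail, arXiv:2403.13792.

\bibitem[Au]{Au} F. Augeri, A transportation approach to the mean-field approximation, arXiv:1903.08021.

\bibitem[BF]{BF} J. Beck and T. Fiala, ``Integer-making'' theorems, Discrete Appl. Math. 3 (1981) 1--8.

\bibitem[ChD]{ChD} S. Chatterjee and A. Dembo, Nonlinear large deviations, Adv. Math. 299 (2016) 396--450.

\bibitem[CV]{CV} S. Chatterjee and S.R.S. Varadhan, The large deviation principle for the Erd\H{o}s--R\'enyi random graph, Eur. J. Comb. 32 (2011) 1000--1017.

\bibitem[CoD]{CoD} N. Cook and A. Dembo, Large deviations of subgraph counts for sparse Erd\H{o}s--R\'enyi graphs, Adv. Math. 373 (2020) 107289.

\bibitem[DL]{DL} A. Dembo and E. Lubetzky, A large deviation principle for the Erd\H{o}s--R\'enyi uniform random graph, Electron. Commun. Probab. 23 (2018).

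\bibitem[El]{El} R. Eldan, Gaussian-width gradient complexity, reverse log-Sobolev inequalities and nonlinear large deviations, Geom. Funct. Anal. 28 (2018) 1548--1596.

\bibitem[GGS]{GGS} C. Goldschmidt, S. Griffiths and A. Scott, Moderate deviations of subgraph counts in the Erd\H{o}s--R\'enyi random graphs $G(n,m)$ and $G(n,p)$, Trans. Amer. Math. Soc. 373 (2020) 5517--5585.

\bibitem[KRRS]{KRRS} R. Kenyon, C. Radin, K. Ren and L. Sadun, The phases of large networks with edge and triangle constraints, arXiv:1701.04444.

\bibitem[LPY]{LPY} J. Lintott, W. Perkins and C. Yap, Local large deviations for triangles in sparse random graphs, arXiv:2609.21890.

\bibitem[Lov]{Lov} L. Lov\'asz, Large Networks and Graph Limits, American Mathematical Society, Providence, 2012.

\bibitem[NRS]{NRS} J. Neeman, C. Radin and L. Sadun, Moderate deviations in cycle count, arXiv:2101.08249.

\bibitem[RS1]{RS1} C. Radin and L. Sadun, Phase transitions in a complex network, J. Phys. A 46 (2013) 305002, arXiv:1301.1256.

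\bibitem[RS2]{RS2} C. Radin and L. Sadun, Singularities in the entropy of asymptotically large simple graphs, J. Stat. Phys. 158 (2015) 853--865.

\bibitem[RS3]{RS3} C. Radin and L. Sadun, Emergence in graphs with near-extreme constraints, arXiv:2411.14556.

\bibitem[Ra]{Ra} A. Razborov, On the minimal density of triangles in graphs, Combin. Probab. Comput. 17 (2008) 603--618.

\bibitem[SS]{SS} A. Sah and M. Sawhney, Local limit theorems for subgraph counts, J. London Math. Soc. 105 (2022) 950--1011.

\bibitem[Sc]{Sc} H. Schein, Exact realization of edge and induced three-vertex subgraph counts, arXiv:2610.30166.

\bibitem[Yi]{Yi} M. Yin, Large deviations and exact asymptotics for constrained exponential random graphs, arXiv:1412.6001.

\end{thebibliography}
\end{document}
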